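\documentclass[11pt]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumerate,xcolor,hyperref}
\hypersetup{colorlinks,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
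\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Jr}{\underline{\mathcal{J}}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Lfbar}{\overline{\Lf}}
\newcommand{\Put}{\mathtt{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\speed}{\mathfrak{s}}
\newcommand{\rhob}{\overline{\rho}}

\title[The sign of the skew at every maturity]{The sign of the implied volatility skew at every maturity - application to variance options and rough volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sign of the implied volatility skew at every maturity, with no small parameter.
In lognormal Gaussian models, including mixed, multi-factor and rough Bergomi, the smile of options on realised variance or on the VIX is increasing in the strike, strictly so unless the underlying is lognormal.
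The same holds for Asian and basket options under Black-Scholes.
We identify the two limits of these smiles and deduce that the short-maturity large deviations formula for variance options holds uniformly over all strikes.
For European options in the rough Heston model and in one-factor diffusion models, we prove that negative correlation makes the smile decreasing at all strikes up to the money, and that the at-the-money skew always has the sign of the correlation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Options on an asset and options on its variance are both quoted in implied volatility.
The first requirement on a model is that these quotes slope the right way: downwards in the strike for an equity index, and upwards for its variance.
With zero rates, take an asset price
\begin{equation}\label{eq:S}
\frac{\D S_t}{S_t}=\sqrt{v_t}\left(\rho\,\D W_t+\rhob\,\D W^{\perp}_t\right),\qquad S_0=1,
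\end{equation}
where $(W,W^\perp)$ is a planar Brownian motion, $\rho\in[-1,1]$, $\rhob:=\sqrt{1-\rho^2}$, and the instantaneous variance~$v$ is driven by~$W$.
The integrated variance and the annualised realised variance are
\[
U_T:=\int_0^T v_t\,\D t\qquad\text{and}\qquad \Sigma_T:=\frac{U_T}{T}.
\]
European options are written on~$S_T$ and variance options on~$\Sigma_T$.

In lognormal rough volatility models~\cite{BFG},
\begin{equation}\label{eq:lognormal}
v_t=\exp\{\nu X_t+\varphi(t)\},\qquad X_t=\int_0^tK(t-r)\,\D W_r,
\end{equation}
with $\nu>0$, $\varphi$ continuous and $K(t)$ behaving like $t^{H-\half}$ near the origin.
The law of~$\Sigma_T$ is then not known in closed form.
Jacquier, Oumgari, Pirjol and Zhu~\cite{JOPZ} proved a large deviation principle for~$\Sigma_T$ as $T\downarrow0$ and derived from it the limiting smile of variance options.
In the mixed rough Bergomi model, they found the at-the-money skew to be positive for short maturities.
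The small parameter behind such results is~$\nu T^H$, and it is hardly small in practice: for $H=0.1$ and a maturity of one trading day, $T^H\approx0.58$.
We ask here what can be proved about the slope of the smile when no parameter is small.

This question touches on four topics, which we review in turn.

\subsubsection*{Variance and VIX options}
Al\`os, Garc\'ia-Lorite and Muguruza~\cite{AGM} computed the short-time level and skew at the money using Malliavin calculus.
Lacombe, Muguruza and Stone~\cite{LMS} obtained the short-time variance smile of multi-factor rough Bergomi models by large deviations, and observed numerically that it is close to linear.
The analysis in~\cite{JOPZ} covers regularly varying kernels and describes the tails of the rate function.
Guo, Pirjol and Zhu~\cite{GPZ} give asymptotics for VIX options in Bergomi models.
All these results on the shape of the smile concern a limiting regime.

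\subsubsection*{Asian and basket options}
For $K\equiv1$, a variance option in~\eqref{eq:lognormal} is an Asian option in the Black-Scholes model, whose short-maturity smile is given in~\cite{PZ}.
For baskets of finitely many lognormal assets, Gulisashvili and Tankov~\cite{GT} found the limits of the implied volatility at extreme strikes.

\subsubsection*{The skew of European options}
The classical non-asymptotic result is due to Renault and Touzi~\cite{RT}: when the volatility is independent of the noise driving the asset, the smile is symmetric in log-moneyness, with its minimum at the money.
Symmetric smiles were studied further in~\cite{CL,Tehranchi}.
For $\rho\neq0$, the smile has been analysed for short maturities~\cite{ALV,FZ,FGP,Fukasawa}, for long maturities~\cite{FGS,FJ}, for small volatility of volatility~\cite{BG} and at extreme strikes~\cite{BJ,Lee}.
That the skew has the sign of~$\rho$ is widely taken for granted, but we know of no proof valid at every maturity, even in the Heston model.

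\subsubsection*{Gaussian convexity and time changes}
Our tools are classical.
Ehrhard's inequality~\cite{Ehrhard} shows that a convex function of a Gaussian vector has the law of a convex function of a single Gaussian variable; see~\cite[Chapter~4]{Bogachev} and~\cite{PV}.
Comparing expectations by counting crossings of distribution functions goes back to Karlin and Novikoff~\cite{KN}.
Carr and Jarrow~\cite{CJ} expressed the time value of an option through local time, and Hobson~\cite{Hobson} compared option prices across stochastic volatility models by coupling time changes.
The formulation of affine Volterra models in terms of integrated variance is developed in~\cite{AbiJaber}, and Lemma~\ref{lem:comparison} below uses the standard maximum principle for fractional derivatives~\cite{Luchko}.

\medskip
Our main results are the following.

\begin{itemize}
\item
If the logarithm of the underlying is a convex functional of a Gaussian process, then either the underlying is lognormal or its smile has a strictly positive slope wherever it is non-zero (Theorem~\ref{thm:convex}).
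For mixtures of lognormals we compute the two limits of the smile (Theorem~\ref{thm:limits}).
This covers variance and VIX options in mixed, multi-factor and rough Bergomi models, as well as Asian and basket options.
In particular the skew sign found in~\cite{JOPZ} holds at all strikes and maturities, for any Gaussian driver (Corollary~\ref{cor:variance}).
\item
The large deviations formula of~\cite{JOPZ} for the variance smile holds uniformly over all strikes (Theorem~\ref{thm:uniform}).
The constant governing the left tail of its rate function also governs the low-strike wing at every fixed maturity (Proposition~\ref{prop:wing}).
\item
For European options with $\rho<0$, the smile is decreasing up to the money, and lies higher at log-moneyness~$-k$ than at~$k$ for every $k>0$ (Theorem~\ref{thm:European}).
The hypothesis is a monotonicity property of the integrated variance.
We verify it for the rough, lifted and classical Heston models, and for one-factor diffusions such as lognormal SABR (Theorem~\ref{thm:clock}).
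We have not verified it for rough Bergomi, where we obtain the conclusion only for the short-maturity limit (Proposition~\ref{prop:FZ}).
\end{itemize}

Section~\ref{sec:setup} fixes the notation and states the general theorems.
Section~\ref{sec:variance} applies them to variance, VIX, Asian and basket options, and Section~\ref{sec:European} treats European options.
The remaining proofs are in Appendix~\ref{sec:proofs}.

\section{Setup and main results}\label{sec:setup}

\subsection{Setup}
Let~$\Nn$ be the standard Gaussian distribution function.
For $k\in\RR$ and $s>0$, set
\[
\Put_{\BS}(k,s):=\E^{k}\Nn\left(\frac ks+\frac s2\right)-\Nn\left(\frac ks-\frac s2\right),
\qquad
\Put_{\BS}(k,0):=\left(\E^k-1\right)_+ .
\]
The map $\Put_{\BS}(k,\cdot)$ is an increasing homeomorphism from $[0,\infty)$ onto $[(\E^k-1)_+,\E^k)$, with positive derivative on $(0,\infty)$.

\begin{definition}\label{def:smile}
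The \emph{smile} of a strictly positive random variable~$\Sigma$ with forward $F\geq\EE[\Sigma]$ is the function $s:\RR\to[0,\infty)$ such that
\[
\EE\left[\left(F\E^k-\Sigma\right)_+\right]=F\,\Put_{\BS}(k,s(k)),\qquad\text{for all }k\in\RR.
\]
\end{definition}

At maturity~$T$ and strike~$F\E^k$, the usual implied volatility is $s(k)/\sqrt T$.
We take $F=\EE[\Sigma]$, except for European options, where $F=S_0$ even if~$S$ is a strict local martingale.
By the implicit function theorem, $s$ is continuously differentiable near~$k$ whenever $s(k)>0$ and~$\Sigma$ has no atom near~$F\E^k$.

\subsection{Log-convex functionals of Gaussian processes}

\begin{theorem}\label{thm:convex}
Let~$X$ be a Gaussian random element of a separable Banach space and~$f$ a continuous convex function on that space.
Assume that $\Sigma:=\E^{f(X)}$ is integrable and not constant, and let $k_0\in[-\infty,0)$ be the essential infimum of $\log(\Sigma/\EE[\Sigma])$.
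Then either~$\Sigma$ is lognormal and its smile is constant, or the smile vanishes on $(-\infty,k_0]$, is continuously differentiable on $(k_0,\infty)$ and satisfies
\[
s'(k)>0,\qquad\text{for all }k>k_0 .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof_convex}.
\end{proof}

The main examples are powers of mixtures of lognormals.
Let~$A$ be a compact metric space, $\mu$ a finite measure on~$A$ with full support, and $(X_a)_{a\in A}$ a centred Gaussian process with continuous paths.
With~$\Pp$ the set of probability measures on~$A$, define $\varsigma_\pm\geq0$ by
\[
\varsigma_-^2:=\min_{m\in\Pp}\VV\left[\int_AX_a\,m(\D a)\right]
\qquad\text{and}\qquad
\varsigma_+^2:=\max_{a\in A}\VV[X_a].
\]

\begin{theorem}\label{thm:limits}
Let $q>0$ and $\varsigma_+>0$.
The smile of $\Sigma:=\left(\int_A\E^{X_a}\mu(\D a)\right)^q$ is non-decreasing, with
\[
\lim_{k\downarrow-\infty}s(k)=q\,\varsigma_-
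\qquad\text{and}\qquad
\lim_{k\uparrow\infty}s(k)=q\,\varsigma_+ .
\]
If $\varsigma_-<\varsigma_+$, then $s'>0$ on $(k_0,\infty)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof_limits}.
\end{proof}

\subsection{European options and monotone clocks}
In~\eqref{eq:S}, let~$v$ be continuous, adapted and non-negative, with $v_0>0$.
The local martingales $\int\sqrt v\,\D W$ and $\int\sqrt v\,\D W^\perp$ are orthogonal and have the same quadratic variation~$U$.
By the Dambis-Dubins-Schwarz theorem~\cite[Theorem~18.4]{Kallenberg}, on an extension of the probability space there are a filtration~$(\Gg_u)_{u\geq0}$ and a planar $(\Gg_u)$-Brownian motion $(\beta,\beta^\perp)$ such that each~$U_t$ is a $(\Gg_u)$-stopping time and
\[
\int_0^t\sqrt{v_r}\,\D W_r=\beta_{U_t},\qquad
\int_0^t\sqrt{v_r}\,\D W^\perp_r=\beta^\perp_{U_t}.
\]
We call~$u$ business time. In these terms,
\begin{equation}\label{eq:x}
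S_t=\exp\{x_{U_t}\},\qquad\text{with}\qquad x_u:=\rho\beta_u+\rhob\beta^\perp_u-\frac u2 .
\end{equation}
Let~$\Hh$ be the space of absolutely continuous functions $h:[0,\infty)\to\RR$ with $h(0)=0$ and $\dot h\in L^2(0,\infty)$.
For $h\in\Hh$, the laws of~$\beta$ and $\beta+h$ are equivalent, so that almost sure properties of~$\beta$ carry over to $\beta+h$.

\begin{definition}\label{def:clock}
The model has a \emph{monotone clock} at maturity~$T$ if there is a measurable functional~$\Uu$ such that $U_T=\Uu(\beta)$ almost surely and, for every non-decreasing $h\in\Hh$,
\[
\Uu(\beta+h)\geq\Uu(\beta)\qquad\text{almost surely}.
\]
\end{definition}

This property only involves the pair $(v,W)$, and not the correlation.

\begin{theorem}\label{thm:European}
Assume that the model has a monotone clock at maturity~$T$, and let~$s$ be the smile of~$S_T$.
\begin{enumerate}[(i)]
\item If $\rho\in[-1,0]$, then
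\begin{equation}\label{eq:European}
s(k_1)\geq s(k_2)\qquad\text{whenever }k_1\leq-|k_2|.
\end{equation}
\item If $\rho\in(-1,0)$ and~$U_T$ is not deterministic, then~\eqref{eq:European} is strict for $k_1\neq k_2$.
Moreover $s\in\Cc^1(\RR)$ and $s'(k)<0$ for all $k\leq0$.
\item For $\rho\in[0,1]$ and $\rho\in(0,1)$ respectively, (i) and~(ii) hold for the function $k\mapsto s(-k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_European}.
\end{proof}

If~$U_T$ is deterministic, the smile is flat.
Otherwise, for $|\rho|<1$, the at-the-money skew~$s'(0)$ has the sign of~$\rho$.
We verify Definition~\ref{def:clock} in two classes of models.

\begin{assumption}[Volterra Heston models]\label{ass:Heston}
The process~$v$ is a continuous non-negative solution of
\begin{equation}\label{eq:Heston}
v_t=v_0+\int_0^tK(t-r)\big(\theta(r)-\lambda v_r\big)\D r+\xi\int_0^tK(t-r)\sqrt{v_r}\,\D W_r,
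\end{equation}
with $v_0,\xi>0$, $\lambda\geq0$ and $\theta:[0,\infty)\to[0,\infty)$ continuous.
The kernel $K\not\equiv0$ is completely monotone on $(0,\infty)$ and, for some $\kappa>0$ and every $T>0$,
\[
\int_0^\delta K(t)^2\D t+\int_0^T\big(K(t+\delta)-K(t)\big)^2\D t=\Oo(\delta^\kappa),\qquad\text{as }\delta\downarrow0.
\]
\end{assumption}

The kernel $K(t)=t^{H-\half}$, $H\in(0,\half)$, gives the rough Heston model~\cite{ER}.
Positive combinations of decaying exponentials give its multi-factor lifts, and $K\equiv1$ gives the Heston model, with no Feller condition.

\begin{assumption}[One-factor diffusions]\label{ass:diffusion}
We have $v_t=\sigma^2(Y_t)$, where
\[
\D Y_t=b(Y_t)\D t+a(Y_t)\D W_t,\qquad Y_0=y_0,
\]
and~$Y$ stays in an open interval~$I$ at all times.
Here $b\in\Cc^1(I)$, the functions $a,\sigma\in\Cc^2(I)$ are strictly positive, and~$\sigma$ is non-decreasing.
\end{assumption}

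This includes the lognormal SABR, Hull-White, exponential Ornstein-Uhlenbeck and $\frac32$ models.

\begin{theorem}\label{thm:clock}
Under Assumption~\ref{ass:Heston} or Assumption~\ref{ass:diffusion}, the model has a monotone clock at every maturity.
The conclusions of Theorem~\ref{thm:European} therefore hold for all $T>0$.
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof_clock}.
\end{proof}

\section{Variance options in rough volatility models}\label{sec:variance}

In this section, $s_T$ denotes the smile of~$\Sigma_T$ and $F_T:=\EE[\Sigma_T]$.

\subsection{The skew at all strikes and maturities}

\begin{corollary}\label{cor:variance}
Let~$X$ be a continuous centred $\RR^d$-valued Gaussian process with $X_0=0$, and let $v_t=V(t,X_t)$.
Assume that $V:[0,T]\times\RR^d\to(0,\infty)$ is continuous, that $\log V(t,\cdot)$ is convex for each~$t$, and that $V(t,x)\leq C\E^{C|x|}$ for some $C>0$.
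If~$\Sigma_T$ is not deterministic, then $s_T'(k)>0$ at every strike above the essential infimum of~$\Sigma_T$, and in particular at the money.
\end{corollary}

\begin{proof}
The functional $f(x):=\log\left(\frac1T\int_0^TV(t,x_t)\D t\right)$ is continuous on $\Cc([0,T];\RR^d)$, and convex by H\"older's inequality.
The variable $\Sigma_T=\E^{f(X)}$ is integrable, so by Theorem~\ref{thm:convex} we only need to show that it is not lognormal.
Convexity gives
\[
\log V(t,x)\geq2\log V(t,0)-\log V(t,-x)\geq-C'-C|x|
\]
for some constant~$C'$.
For each $\delta\in(0,T)$ we thus have
\[
\log\Sigma_T\geq\log\left(\frac{\delta}{T}\right)-C'-C\sup_{t\leq\delta}|X_t|.
\]
Since $\sup_{t\leq\delta}\EE[|X_t|^2]$ tends to zero with~$\delta$, the Borell-TIS inequality~\cite[Theorem~2.1.1]{AT} yields $k^{-2}\log\PP(\log\Sigma_T\leq k)\to-\infty$ as $k\downarrow-\infty$.
No non-degenerate lognormal law has this property.
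\end{proof}

\begin{remark}\
\begin{enumerate}[(i)]
\item The mixed rough Bergomi model corresponds to $V(t,x)=\sum_{i=1}^Nw_i(t)\E^{\eta_ix}$, with positive continuous weights.
Corollary~\ref{cor:variance} therefore extends~\cite[Corollary~4.3]{JOPZ} from the money to all strikes, and from short maturities to all maturities.
It allows any Gaussian driver, number of factors and continuous positive forward variance curve.
\item Log-convexity cannot simply be dropped.
If $V(t,x)=v_0+v_1x$ near the origin, with $v_1\neq0$, the short-maturity skew in~\cite[Proposition~4.1]{JOPZ} is negative.
\end{enumerate}
\end{remark}

\subsection{Uniform short-maturity asymptotics}
Consider~\eqref{eq:lognormal} under~\cite[Assumption~2.1]{JOPZ}.
That is, $K(t)=t^{H-\half}\ell(t)$ with $H\in(0,\half]$, the function $\ell>0$ is slowly varying at the origin and locally bounded on $(0,\infty)$, and~$K$ is non-increasing near the origin.
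Write $\speed_T:=\nu T^H\ell(T)$, $(\Kk g)(t):=\int_0^t(t-r)^{H-\half}g(r)\D r$, and
\[
\Jr(k):=\inf\left\{\half\|g\|^2_{L^2([0,1])}:\ \int_0^1\E^{(\Kk g)(t)}\D t=\E^k\right\}.
\]
We use two facts from~\cite[Lemma~2.7, Corollary~3.4 and its proof]{JOPZ}.
First, $\Jr$ is continuous, positive away from the origin, and
\begin{equation}\label{eq:J}
\Jr(k)\sim
\begin{cases}
\Lfbar\,\E^{2H|k|}, & \text{as }k\downarrow-\infty,\\
(H+\half)^2(H+1)k^2, & \text{as }k\to0,\\
Hk^2, & \text{as }k\uparrow\infty,
\end{cases}
\end{equation}
for some $\Lfbar\in(0,\infty)$.
Second, for $k\neq0$, the logarithm of the out-of-the-money variance option price with strike $\E^{\varphi(0)+k}$ is equivalent to $-\Jr(k)/\speed_T^2$ as $T\downarrow0$.

By~\eqref{eq:J}, the function
\[
s_0(k):=\frac{|k|}{\sqrt{2\Jr(k)}}
\]
extends continuously to $[-\infty,\infty]$, with $s_0(-\infty)=0$ and $s_0(\infty)=(2H)^{-\half}$.

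\begin{theorem}\label{thm:uniform}
For every $T>0$, the smile~$s_T$ increases from~$0$ to $\nu\VV[X_T]^{\half}$.
The function~$s_0$ is non-decreasing, and
\[
\lim_{T\downarrow0}\ \sup_{k\in\RR}\left|\frac{s_T(k)}{\speed_T}-s_0(k)\right|=0 .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:limits} to the process~$\nu X$ on $A=[0,T]$, with $q=1$ and $\mu(\D t)=\frac1T\E^{\varphi(t)}\D t$.
Here $\varsigma_-=0$ because $X_0=0$, and $\varsigma_+^2=\nu^2\VV[X_T]$. This proves the first claim.
By Karamata's theorem, $\nu^2\VV[X_T]\sim\speed_T^2/(2H)$, so $s_T(\pm\infty)/\speed_T$ converges to $s_0(\pm\infty)$.

Now fix $k\neq0$.
We have $F_T\to\E^{\varphi(0)}$, prices are monotone in the strike, and~$\Jr$ is continuous.
Hence the logarithm of the out-of-the-money price with strike~$F_T\E^k$ is also equivalent to $-\Jr(k)/\speed_T^2$.
Its Black-Scholes counterpart is equivalent to $-k^2/(2s^2)$ as $s\downarrow0$, and thus $s_T(k)/\speed_T\to s_0(k)$.

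The non-decreasing functions $s_T/\speed_T$ therefore converge to the continuous function~$s_0$ on a dense subset of $[-\infty,\infty]$ containing both endpoints.
It follows that~$s_0$ is non-decreasing.
Bounding $s_T/\speed_T$ between its values on a fine finite grid of this subset shows that the convergence is uniform.
\end{proof}

\subsection{The low-strike wing}
Let now $K(t)=t^{H-\half}$ and, for $R\in[1,\infty]$,
\[
\Lf(R):=\inf\left\{\half\|g\|^2_{L^2(0,R)}:\ \int_0^R\E^{(\Kk g)(t)}\D t\leq1\right\}.
\]
The proof of~\cite[Lemma~2.7]{JOPZ} shows that $\Lf(R)\uparrow\Lf(\infty)=\Lfbar$ as $R\uparrow\infty$, and that the infimum defining~$\Lf(\infty)$ is attained.

\begin{proposition}\label{prop:wing}
For every fixed $T>0$,
\begin{align}
\log\PP(U_T\leq z)&\sim-\frac{\Lfbar}{\nu^2}\left(\frac{\E^{\varphi(0)}}{z}\right)^{2H},&&\text{as }z\downarrow0,\label{eq:lefttail}\\
s_T(k)^2&\sim\frac{\nu^2}{2\Lfbar}\left(TF_T\E^{-\varphi(0)}\right)^{2H}k^2\E^{-2H|k|},&&\text{as }k\downarrow-\infty.\label{eq:leftwing}
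\end{align}
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:proof_wing}.
\end{proof}

\subsection{Special cases}

\subsubsection{VIX options}
In~\eqref{eq:lognormal} with $K(t)=t^{H-\half}$, the index with window $\Delta>0$ is
\[
\mathrm{VIX}_T:=\left(\frac1\Delta\int_T^{T+\Delta}\EE\left[v_a\,|\,\Ff^W_T\right]\D a\right)^{\half}.
\]
It has the form in Theorem~\ref{thm:limits}, with $q=\half$, $A=[T,T+\Delta]$ and the Gaussian process $a\mapsto\nu\int_0^TK(a-r)\D W_r$.
As~$K$ is positive and non-increasing, $\varsigma_+$ is attained at $a=T$, and~$\varsigma_-$ at the Dirac mass at $T+\Delta$.
For $H<\half$, the VIX smile thus increases strictly
\[
\text{from}\quad\frac\nu2\sqrt{\frac{(T+\Delta)^{2H}-\Delta^{2H}}{2H}}
\quad\text{to}\quad\frac\nu2\sqrt{\frac{T^{2H}}{2H}} .
\]
At $H=\half$ the two values agree and the smile is flat.
Mixed and multi-factor Bergomi models only change~$A$ and the Gaussian process.
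Consequently, none of them can fit a VIX smile that decreases between two strikes, whatever the kernels and the number of factors.

\subsubsection{Asian and basket options}
In the Black-Scholes model with volatility~$\sigma$, the implied volatility of a continuously monitored arithmetic Asian option increases strictly from~$0$ to~$\sigma$, at every maturity.
This agrees with the short-maturity expansion $\frac{\sigma}{\sqrt3}\left(1+\frac{k}{10}+\Oo(k^2)\right)$ of~\cite{PZ}.
When~$A$ is finite, Theorem~\ref{thm:limits} shows that the smile of a lognormal basket with positive weights is monotone between the limits found in~\cite{GT}, for any correlation matrix.

\section{Implied volatility of European options}\label{sec:European}

\subsection{The smile in business time}
For $u>0$ and $k\in\RR$, let
\[
\gamma(u,k):=\frac{1}{\sqrt{2\pi u}}\exp\left\{-\frac{k^2}{2u}-\frac u8\right\}
\qquad\text{and}\qquad
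p(u,k):=\PP\left(U_T>u\,|\,x_u=k\right),
\]
with~$x$ as in~\eqref{eq:x}.
The next lemma selects a version of~$p$ and describes its dependence on~$k$.

\begin{lemma}\label{lem:p}
Assume a monotone clock at maturity~$T$, and let $|\rho|<1$.
Then~$p$ has a jointly measurable version which is smooth in~$k$.
This version is non-increasing in~$k$ if $\rho\leq0$ and non-decreasing if $\rho\geq0$.
If $\rho\neq0$ and $0<\PP(U_T>u)<1$, then $\partial_kp(u,\cdot)$ never vanishes.
\end{lemma}

\begin{proof}
Let $h_u(r):=\min(r,u)/u$, which is a non-decreasing element of~$\Hh$.
The process $\beta^\circ:=\beta-\beta_uh_u$ is independent of $(\beta_u,\beta^\perp)$.
Set
\[
p_0(u,y):=\PP\left(\Uu(\beta^\circ+yh_u)>u\right).
\]
Given $x_u=k$, the variable~$\beta_u$ is Gaussian with mean $\rho(k+\frac u2)$ and variance~$\rhob^2u$.
With~$N$ a standard Gaussian variable, we may therefore take
\begin{equation}\label{eq:p}
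p(u,k)=\EE\left[p_0\left(u,\rho\left(k+\frac u2\right)+\rhob\sqrt u\,N\right)\right].
\end{equation}
For each $c>0$, Definition~\ref{def:clock} with $h=ch_u$ gives $p_0(u,y+c)\geq p_0(u,y)$ for almost every~$y$.
The distributional derivative of $p_0(u,\cdot)$ is thus a non-negative measure.
By~\eqref{eq:p}, $\partial_kp(u,k)$ equals~$\rho$ times a Gaussian convolution of this measure.
It remains to show that the measure can vanish only if $\PP(U_T>u)\in\{0,1\}$.

Suppose that it vanishes, and write $E:=\{\Uu>u\}$.
Then $p_0(u,\cdot)$ is almost everywhere constant, so that $\PP(\beta+ch_u\in E)=\PP(\beta\in E)$ for all $c\in\RR$.
Let $h\in\Hh$ have a bounded derivative supported in $[0,u]$.
For large~$c$, both $ch_u+h$ and $ch_u-h$ are non-decreasing, and therefore
\[
\PP(\beta-ch_u\in E)\leq\PP(\beta+h\in E)\leq\PP(\beta+ch_u\in E).
\]
By the Cameron-Martin formula,
\[
\EE\left[\ind_E(\beta)\exp\left\{\int_0^u\dot h\,\D\beta-\half\int_0^u\dot h^2\,\D r\right\}\right]=\PP(\beta+h\in E)=\PP(\beta\in E).
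\]
These exponentials are total in $L^2(\sigma(\beta_r:r\leq u))$, so $\PP(U_T>u\,|\,\beta_r,r\leq u)$ is constant.
Now $\{U_T>u\}\in\Gg_u$, and the increments of~$\beta$ after~$u$ are independent of~$\Gg_u$.
Hence this conditional probability equals $\PP(U_T>u\,|\,\beta)=\ind_E(\beta)$, and the constant is~$0$ or~$1$.
\end{proof}

\begin{proposition}\label{prop:representation}
Under the assumptions of Lemma~\ref{lem:p}, the smile~$s$ of~$S_T$ is positive and continuously differentiable, and
\begin{equation}\label{eq:representation}
\int_0^{s(k)^2}\gamma(u,k)\,\D u=\int_0^\infty\gamma(u,k)\,p(u,k)\,\D u,\qquad\text{for all }k\in\RR.
\end{equation}
\end{proposition}

\begin{proof}
Let~$\chi$ be continuous with compact support, and $G(y):=\int_\RR(\E^k-y)_+\chi(k)\D k$ for $y>0$.
Then $y^2G''(y)=y\chi(\log y)$ and $|yG'(y)|\leq C\min(1,y)$.
Apply It\^o's formula to $G(\E^{x_u})$.
The martingale part is bounded in~$L^2$, because
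\[
\EE\int_0^\infty\min\left(1,\E^{2x_u}\right)\D u\leq\int_0^\infty\EE\left[\E^{x_u/2}\right]\D u=\int_0^\infty\E^{-u/8}\D u<\infty .
\]
The density of~$x_u$ is $k\mapsto\E^{-k/2}\gamma(u,k)$, so optional stopping at~$U_T$ gives
\begin{align*}
\EE[G(S_T)]-G(1)&=\half\int_0^\infty\EE\left[\ind_{\{U_T>u\}}\E^{x_u}\chi(x_u)\right]\D u\\
&=\half\int_\RR\chi(k)\E^{k/2}\int_0^\infty\gamma(u,k)p(u,k)\,\D u\,\D k .
\end{align*}
Since~$\chi$ is arbitrary,
\[
\EE\left[\left(\E^k-S_T\right)_+\right]-\left(\E^k-1\right)_+=\frac{\E^{k/2}}2\int_0^\infty\gamma(u,k)p(u,k)\,\D u
\]
for almost every~$k$, and then for every~$k$, as both sides are continuous.
In the Black-Scholes model with total variance~$w$, the same formula holds with $p(u,k)=\ind_{\{u<w\}}$.
This proves~\eqref{eq:representation}.

Since $U_T>0$ almost surely, \eqref{eq:p} shows that $p(u,k)>0$ for small~$u$, and hence $s(k)>0$.
Finally, $S_T$ is a non-degenerate lognormal variable conditionally on~$\beta$.
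It has therefore no atom, and $s\in\Cc^1(\RR)$.
\end{proof}

\subsection{Skew sign}\label{sec:proof_European}

\begin{proof}[Proof of Theorem~\ref{thm:European}]
Let first $\rho\in(-1,0]$ and $k_1\leq-|k_2|$.
For $i\in\{1,2\}$, write $w_i:=s(k_i)^2$, $\gamma_i:=\gamma(\cdot,k_i)$ and $p_i:=p(\cdot,k_i)$.
By~\eqref{eq:representation} at~$k_1$,
\begin{equation}\label{eq:split}
\int_{w_2}^{w_1}\gamma_1\,\D u=\int_0^\infty\gamma_1(p_1-p_2)\,\D u+\int_0^\infty\gamma_1\left(p_2-\ind_{\{u<w_2\}}\right)\D u .
\end{equation}
Since $k_1^2\geq k_2^2$, the ratio
\[
\mathfrak r(u):=\frac{\gamma_1(u)}{\gamma_2(u)}=\exp\left\{-\frac{k_1^2-k_2^2}{2u}\right\}
\]
is non-decreasing in~$u$.
By~\eqref{eq:representation} at~$k_2$, the last integral in~\eqref{eq:split} equals
\[
\int_0^\infty\big(\mathfrak r(u)-\mathfrak r(w_2)\big)\left(p_2(u)-\ind_{\{u<w_2\}}\right)\gamma_2(u)\,\D u .
\]
As $0\leq p_2\leq1$, both brackets are non-positive for $u<w_2$ and non-negative for $u>w_2$.
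This integral is therefore non-negative.
Moreover $k_1\leq k_2$, so $p_1\geq p_2$ by Lemma~\ref{lem:p}.
We obtain
\begin{equation}\label{eq:key}
\int_{w_2}^{w_1}\gamma_1\,\D u\geq\int_0^\infty\gamma_1(p_1-p_2)\,\D u\geq0,
\end{equation}
which is~\eqref{eq:European}.
Letting $\rho\downarrow-1$ with $(v,W,W^\perp)$ fixed, Put prices converge by bounded convergence.
So do the smiles, and (i) follows.

Under the assumptions of~(ii), the set of~$u$ such that $0<\PP(U_T>u)<1$ contains an open interval.
On it $\partial_kp(u,\cdot)<0$, by Lemma~\ref{lem:p}, and so the last inequality in~\eqref{eq:key} is strict when $k_1<k_2$.
Take now $k_2=k\leq0$, divide~\eqref{eq:key} by $k-k_1$ and let $k_1\uparrow k$.
Fatou's lemma gives
\[
-2s(k)s'(k)\,\gamma\left(s(k)^2,k\right)\geq\int_0^\infty\gamma(u,k)\,|\partial_kp(u,k)|\,\D u>0 ,
\]
which proves~(ii).
Since~$\gamma$ is even in~$k$, the same argument applied to $p(u,-k)$ and $s(-k)$ proves~(iii).
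\end{proof}

\subsection{Comparison with the literature}
For $\rho=0$, parts~(i) and~(iii) of Theorem~\ref{thm:European} both apply.
The smile is then even and non-decreasing in~$|k|$, as found by Renault and Touzi~\cite{RT}.
For $\rho\in(-1,0)$, the smile cannot be expected to decrease on the whole real line.
Indeed, as soon as some positive moment of~$S_T$ is infinite, Lee's formula~\cite{Lee} makes it unbounded as $k\uparrow\infty$.

Theorem~\ref{thm:clock} does not cover the rough Bergomi model.
We can however check~\eqref{eq:European} for its short-maturity smile.
For a volatility of the form $\sigma(X_t)$ with $K(t)=t^{H-\half}$, the square of this smile is $x^2/(2\Lambda(x))$ at rescaled log-moneyness~$x$~\cite{FZ,FGP}, where
\[
\Lambda(x):=\inf\left\{\half\|g\|_{L^2([0,1])}^2+\half\|g^\perp\|_{L^2([0,1])}^2:\ \int_0^1\sigma(\Kk g)\left(\rho g+\rhob g^\perp\right)\D t=x\right\}.
\]

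\begin{proposition}\label{prop:FZ}
Let~$\sigma$ be positive, continuous and non-decreasing, and $\rho\in(-1,0]$.
Then $x_1^2/\Lambda(x_1)\geq x_2^2/\Lambda(x_2)$ whenever $x_1\leq-|x_2|<0$.
\end{proposition}

\begin{proof}
Let $(g,g^\perp)$ be admissible for~$x_2$, and let $c:=|x_1/x_2|\geq1$.
Since $\Kk(c|g|)\geq\Kk g$, the integral in the constraint is at most $-c|x_2|=x_1$ for the pair $(c|g|,-c|g^\perp|)$.
By continuity, some multiple of this pair by a factor in $(0,1]$ is admissible for~$x_1$.
Hence $\Lambda(x_1)\leq c^2\Lambda(x_2)$.
\end{proof}

\section{Conclusion}

We have obtained the sign of the skew, at all maturities, from two structural properties.
The first is log-convexity in a Gaussian driver.
It forces the smiles of variance, VIX, Asian and basket options to increase, and it makes the large deviations approximation of the variance smile uniform in the strike.
The second is monotonicity of the integrated variance in its business-time driver.
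It makes the European smile monotone on the side of the money determined by the correlation, in the rough Heston model and in one-factor diffusions.
Two questions remain open: whether~\eqref{eq:European} holds at every maturity in the rough Bergomi model, and whether the European smile has at most one local minimum on the other side of the money.

\appendix

\section{Additional technical proofs}\label{sec:proofs}

\subsection{Proofs for Gaussian functionals}

\subsubsection{Proof of Theorem~\ref{thm:convex}}\label{sec:proof_convex}
Ehrhard's inequality (\cite{Ehrhard}, \cite[Section~4.2]{Bogachev}) reads as follows.
If $A_0,A_1,A$ are closed convex sets of positive probability, $\lambda\in(0,1)$ and $(1-\lambda)A_0+\lambda A_1\subset A$, then
\[
\Nn^{-1}\big(\PP(X\in A)\big)\geq(1-\lambda)\Nn^{-1}\big(\PP(X\in A_0)\big)+\lambda\Nn^{-1}\big(\PP(X\in A_1)\big).
\]
We may assume that $\EE[\Sigma]=1$.
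Applied to the sublevel sets of~$f$, the inequality shows that
\[
\Psi(k):=\Nn^{-1}\big(\PP(\log\Sigma\leq k)\big)
\]
is concave.
If it took the value~$+\infty$, it would do so on all of $(k_0,\infty)$, and~$\Sigma$ would be constant.
Thus~$\Psi$ is finite and continuous on $(k_0,\infty)$, and equals~$-\infty$ on $(-\infty,k_0)$.
In particular~$\Sigma$ is unbounded and has no atom above~$\E^{k_0}$.
The smile therefore vanishes on $(-\infty,k_0]$, and is positive and continuously differentiable on $(k_0,\infty)$.

For a constant $\overline s>0$, consider the price difference
\[
\mathfrak d(k):=\EE\left[\left(\E^k-\Sigma\right)_+\right]-\Put_{\BS}(k,\overline s).
\]
It is locally Lipschitz.
It tends to zero at~$-\infty$ and, by Put-Call parity, at~$+\infty$.
For $k\neq k_0$,
\begin{equation}\label{eq:dprime}
\mathfrak d'(k)=\E^k\left[\Nn(\Psi(k))-\Nn\left(\frac k{\overline s}+\frac{\overline s}2\right)\right],
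\end{equation}
which has the sign of the concave function $D(k):=\Psi(k)-k/\overline s-\overline s/2$.

Suppose that~$\Sigma$ is not lognormal, fix $k^*>k_0$ and choose $\overline s:=s(k^*)$, so that $\mathfrak d(k^*)=0$.
The function~$\mathfrak d$ is not identically zero and vanishes at $\pm\infty$, so~$D$ is positive somewhere.
By concavity, $\{D>0\}$ is an interval, with endpoints $-\infty\leq k_-<k_+\leq\infty$, and $D<0$ outside $[k_-,k_+]$.

If~$k_-$ is finite, then~$\mathfrak d$ decreases strictly from zero on $(-\infty,k_-]$, and is thus negative there.
If~$k_+$ is finite, then~$\mathfrak d$ decreases strictly to zero on $[k_+,\infty)$, and is thus positive there.
The zero~$k^*$ must therefore lie in $(k_-,k_+)$, where $\mathfrak d'>0$.
Differentiating the identity in Definition~\ref{def:smile} gives
\[
\partial_s\Put_{\BS}(k^*,\overline s)\,s'(k^*)=\mathfrak d'(k^*)>0,
\]
and the theorem follows. \qed

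\subsubsection{Proof of Theorem~\ref{thm:limits}}\label{sec:proof_limits}
For $m\in\Pp$, write $X(m):=\int_AX_a\,m(\D a)$.
The map $m\mapsto\VV[X(m)]$ is weakly continuous.
Since~$\mu$ has full support, the measures with a bounded density with respect to~$\mu$ are weakly dense in~$\Pp$.
For each such~$m$, Jensen's inequality gives the first bound in
\begin{equation}\label{eq:sandwich}
qX(m)-C_m\leq\log\Sigma\leq q\max_{a\in A}X_a+C,
\end{equation}
where~$C_m$ and~$C$ are constants; the second bound is immediate.
We claim that
\begin{equation}\label{eq:tails}
\lim_{k\uparrow\infty}\frac{\log\PP(\log\Sigma>k)}{k^2}=-\frac1{2q^2\varsigma_+^2},
\qquad
\lim_{k\downarrow-\infty}\frac{\log\PP(\log\Sigma\leq k)}{k^2}=-\frac1{2q^2\varsigma_-^2},
\end{equation}
the second limit being~$-\infty$ if $\varsigma_-=0$.

The first bound in~\eqref{eq:sandwich}, optimised over~$m$, gives the lower bound for the right tail and the upper bound for the left tail.
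The second bound and the Borell-TIS inequality give the upper bound for the right tail.
It remains to bound the left tail from below when $\varsigma_->0$.
Let~$m^*$ attain~$\varsigma_-$, and set $N:=X(m^*)/\varsigma_-$.
Perturbing~$m^*$ towards the Dirac mass at~$a$ shows that $c_a:=\EE[X_aN]\geq\varsigma_-$ for all $a\in A$.
The continuous process $X^\circ_a:=X_a-c_aN$ is independent of~$N$, and
\[
\max_{a\in A}X_a\leq\varsigma_-N+\max_{a\in A}X^\circ_a\qquad\text{on }\{N\leq0\}.
\]
Hence, for some constant~$C'$ and all $k\leq0$, we have $\PP(\log\Sigma\leq k)\geq\half\PP(q\varsigma_-N\leq k-C')$.
This proves~\eqref{eq:tails}.

In particular~$\Sigma$ is integrable and not constant.
The functional $x\mapsto q\log\int_A\E^{x}\D\mu$ is continuous and convex on~$\Cc(A)$, so Theorem~\ref{thm:convex} applies.
Normalise $\EE[\Sigma]=1$, which does not affect~\eqref{eq:tails}, and define~$\mathfrak d$ as in the previous proof.
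By~\eqref{eq:dprime} and~\eqref{eq:tails}, for large~$k$ we have $\mathfrak d'(k)<0$ if $\overline s<q\varsigma_+$, and $\mathfrak d'(k)>0$ if $\overline s>q\varsigma_+$.
Since $\mathfrak d(\infty)=0$, it follows that $s(k)>\overline s$ for large~$k$ in the first case, and $s(k)<\overline s$ in the second.
Thus $s(\infty)=q\varsigma_+$.
Near~$-\infty$, $\mathfrak d'$ is positive if $\overline s<q\varsigma_-$ and negative if $\overline s>q\varsigma_-$.
Since $\mathfrak d(-\infty)=0$, we get $s(-\infty)=q\varsigma_-$.
Finally, if $\varsigma_-<\varsigma_+$, the smile is not constant and~$\Sigma$ is not lognormal. \qed

\subsubsection{Proof of Proposition~\ref{prop:wing}}\label{sec:proof_wing}
We may assume that $\varphi(0)=0$.
Fix $\delta>0$ and $R\geq1$, and put $z':=(1+\delta)z$.
For small~$z$, we have $Rz'\leq T$ and $\E^{\varphi}\geq(1+\delta)^{-1}$ on $[0,Rz']$.
By self-similarity of~$X$,
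\[
\PP(U_T\leq z)\leq\PP\left(\int_0^{Rz'}\E^{\nu X_t}\D t\leq z'\right)=\PP\left(\int_0^R\E^{\nu(z')^HX_t}\D t\leq1\right).
\]
Schilder's theorem for Gaussian measures~\cite[Section~4.9]{Bogachev} yields
\[
\limsup_{z\downarrow0}\nu^2z^{2H}\log\PP(U_T\leq z)\leq-(1+\delta)^{-2H}\Lf(R).
\]
Letting $R\uparrow\infty$ and $\delta\downarrow0$ gives the upper bound in~\eqref{eq:lefttail}.

For the lower bound, let~$g$ attain~$\Lf(\infty)$ and set $g_z(t):=\nu^{-1}z^{-H-\half}g(t/z)$.
Then
\[
\nu(\Kk g_z)(t)=(\Kk g)\left(\frac tz\right)
\qquad\text{and}\qquad
\half\|g_z\|^2_{L^2(0,\infty)}=\frac{\Lfbar}{\nu^2z^{2H}} .
\]
Replacing~$X$ by $X+\Kk g_z$ turns~$U_T$ into
\[
z\int_0^{T/z}\E^{(\Kk g)(r)}\,\E^{\nu X_{zr}+\varphi(zr)}\,\D r .
\]
By dominated convergence, the integral tends almost surely to $\int_0^\infty\E^{\Kk g}\D r\leq1$.
For small~$z$, it is therefore at most $1+\delta$ with probability at least~$\half$.
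The Gaussian shift inequality~\cite{KL} states that translating a set of measure at least~$\half$ by a Cameron-Martin vector of norm~$r$ leaves a set of measure at least~$\Nn(-r)$.
Hence
\[
\PP\big(U_T\leq(1+\delta)z\big)\geq\Nn\left(-\|g_z\|_{L^2(0,\infty)}\right),
\]
and~\eqref{eq:lefttail} follows.

For $c>0$ and $\delta\in(0,1)$, every positive random variable~$\Sigma$ satisfies
\[
\delta c\,\PP\big(\Sigma\leq(1-\delta)c\big)\leq\EE[(c-\Sigma)_+]\leq c\,\PP(\Sigma\leq c).
\]
Applied to~$\Sigma_T$, this shows that the logarithm of the Put price with strike~$F_T\E^k$ is equivalent to the right-hand side of~\eqref{eq:lefttail} at $z=TF_T\E^k$.
Applied to a lognormal variable, it shows that $\log\Put_{\BS}(k,s)\sim-k^2/(2s^2)$ as $k\downarrow-\infty$, uniformly for~$s$ in bounded subsets of $(0,\infty)$.
The smile~$s_T$ is bounded by Theorem~\ref{thm:uniform}, and~\eqref{eq:leftwing} follows. \qed

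\subsection{Proof of Theorem~\ref{thm:clock}}\label{sec:proof_clock}

\subsubsection{Volterra Heston models}
We use two known facts.
First, for each initial value, \eqref{eq:Heston} has a continuous non-negative weak solution, and the moments of any such solution are locally bounded in time~\cite{AE,ALP}.
Second, by~\cite[Chapter~5, Theorem~5.4]{GLS}, there is a measure
\[
L(\D t)=l_0\,\delta_0(\D t)+l(t)\D t\qquad\text{such that}\qquad L*K\equiv1,
\]
with $l_0\geq0$ and~$l$ non-negative, non-increasing and locally integrable.
In particular $L([0,t])>0$ for all $t>0$.

Let $\Theta(t):=\int_0^t\theta(r)\D r$ and $N_t:=\Theta(t)-\lambda U_t+\xi\beta_{U_t}$.
Integrating~\eqref{eq:Heston} with the stochastic Fubini theorem gives $U_t-v_0t=(K*N)(t)$.
We convolve with~$L$ and differentiate.
Almost surely, $v$ is then a continuous non-negative function with $v(0)=v_0$ which solves
\begin{equation}\label{eq:pathwise}
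\big(L*(v-v_0)\big)(t)=\Theta(t)-\lambda U_t+\xi\,\omega(U_t),\qquad U_t=\int_0^tv_r\,\D r,\qquad t\geq0,
\end{equation}
with $\omega=\beta$.
We call any such function a solution with data $(v_0,\omega)$.
The next lemma is deterministic and needs no regularity of~$\omega$.

\begin{lemma}\label{lem:comparison}
Let~$v$ and~$\widetilde v$ be solutions with data $(v_0,\omega)$ and $(v_0+\eps,\widetilde\omega)$, where $\eps>0$ and $\widetilde\omega\geq\omega$.
Then $\widetilde U_t>U_t$ for all $t>0$.
\end{lemma}

\begin{proof}
The function $D:=\widetilde U-U$ is continuously differentiable, with $D(0)=0$ and $D'(0)=\eps$.
Suppose that it has a first zero $t_0>0$.
Subtracting the two equations~\eqref{eq:pathwise} at~$t_0$ gives
\[
(L*D')(t_0)=\eps L([0,t_0])+\xi\,(\widetilde\omega-\omega)(U_{t_0})>0 .
\]
On the other hand $D'(t_0)\leq0$.
The function $r\mapsto l(t_0-r)$ is non-negative and non-decreasing on $(0,t_0)$, so it is a mixture of indicators of intervals $(r_0,t_0)$.
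For each of these, $\int_{r_0}^{t_0}D'(r)\D r=-D(r_0)\leq0$.
Therefore
\[
(L*D')(t_0)=l_0D'(t_0)+\int_0^{t_0}l(t_0-r)D'(r)\,\D r\leq0,
\]
which is a contradiction.
\end{proof}

For $\eps>0$, take a weak solution~$v^\eps$ of~\eqref{eq:Heston} started from $v_0+\eps$, on its own probability space.
Denote its integral by~$U^\eps$ and its business-time Brownian motion by~$\beta^\eps$; the index $\eps=0$ refers to the given model.
The mean $t\mapsto\EE[v^\eps_t]$ is the unique locally bounded solution of the linear equation $m=v_0+\eps+K*(\theta-\lambda m)$.
It is thus affine in~$\eps$, and
\begin{equation}\label{eq:means}
\lim_{\eps\downarrow0}\EE[U^\eps_T]=\EE[U_T]<\infty .
\end{equation}

Let $Q^\eps(\omega,\cdot)$ be a regular conditional law of~$v^\eps$ given $\beta^\eps=\omega$.
For Wiener-almost every~$\omega$, it is carried by solutions with data $(v_0+\eps,\omega)$.
Let $\Uu^\eps(\omega)$ be the mean of $\int_0^Tv_t\D t$ under $Q^\eps(\omega,\cdot)$, and let $\overline\Uu(\omega)$ be its essential supremum under $Q^0(\omega,\cdot)$.
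Take $\eps>0$ and $h\in\Hh$ with $h\geq0$.
The laws of $\beta+h$ and~$\beta$ are equivalent, so Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:chain}
\Uu^0(\beta)\leq\overline\Uu(\beta)\leq\Uu^\eps(\beta+h)\qquad\text{almost surely}.
\end{equation}

Consider first $h=0$.
The two outer terms in~\eqref{eq:chain} have expectations~$\EE[U_T]$ and~$\EE[U^\eps_T]$.
By~\eqref{eq:means}, $\overline\Uu(\beta)=\Uu^0(\beta)$ almost surely.
The conditional law of~$U_T$ given~$\beta$ is therefore a Dirac mass, that is, $U_T=\Uu^0(\beta)$.
The same comparison shows that $\Uu^\eps(\beta)\to\Uu^0(\beta)$ in~$L^1$.

For general $h\geq0$, equivalence of the laws then gives $\Uu^\eps(\beta+h)\to\Uu^0(\beta+h)$ in probability.
Passing to the limit in~\eqref{eq:chain}, we obtain $\Uu^0(\beta)\leq\Uu^0(\beta+h)$ almost surely.
Non-decreasing elements of~$\Hh$ are non-negative, so Definition~\ref{def:clock} holds with $\Uu=\Uu^0$. \qed

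\subsubsection{One-factor diffusions}
Let $\Gamma(y):=\int_{y_0}^y\frac{\sigma(z)}{a(z)}\D z$, an increasing $\Cc^3$ diffeomorphism from~$I$ onto an open interval~$J$.
By It\^o's formula,
\[
\D\Gamma(Y_t)=c(\Gamma(Y_t))\,v_t\,\D t+\sqrt{v_t}\,\D W_t,
\qquad\text{with}\qquad
c\circ\Gamma:=\frac{b\Gamma'+\half a^2\Gamma''}{\sigma^2},
\]
and $c\in\Cc^1(J)$.
For any continuous path~$\omega$ with $\omega(0)=0$, the equation
\[
R^\omega_u=\int_0^uc(R^\omega_r)\,\D r+\omega(u)
\]
has a unique maximal $J$-valued solution, defined on an interval $[0,\zeta(\omega))$.
With $\widehat\sigma:=\sigma\circ\Gamma^{-1}$, which is non-decreasing, set
\[
\tau^\omega(u):=\int_0^u\frac{\D r}{\widehat\sigma^2(R^\omega_r)}
\qquad\text{and}\qquad
\Uu(\omega):=\sup\left\{u<\zeta(\omega):\tau^\omega(u)\leq T\right\}.
\]
Since~$U$ is strictly increasing, a change of variables shows that $\Gamma(Y_t)=R^\beta_{U_t}$ and $\tau^\beta(U_t)=t$ for all $t\geq0$.
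Thus $U_T=\Uu(\beta)$, and the properties
\begin{equation}\label{eq:good}
\Uu(\omega)<\zeta(\omega)\qquad\text{and}\qquad\tau^\omega(\Uu(\omega))=T
\end{equation}
hold almost surely for $\omega=\beta$.

Let $h\in\Hh$ be non-decreasing.
Then~\eqref{eq:good} also holds almost surely for $\omega=\beta+h$.
Suppose that $u^*:=\Uu(\beta+h)<\Uu(\beta)$.
Both solutions then exist on $[0,u^*]$.
Their difference $D:=R^{\beta+h}-R^\beta$ is absolutely continuous there, with $D(0)=0$ and $\dot D=\alpha D+\dot h$ for some bounded function~$\alpha$.
Since $\dot h\geq0$, we get $D\geq0$, and hence
\[
T=\tau^{\beta+h}(u^*)\leq\tau^\beta(u^*)<\tau^\beta(\Uu(\beta))=T .
\]
This contradiction shows that $\Uu(\beta+h)\geq\Uu(\beta)$ almost surely. \qed

\begin{thebibliography}{99}

\bibitem{AbiJaber} E.~Abi Jaber, \emph{Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels}, Bernoulli, 27 (2021), pp.~1583--1615.

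\bibitem{AE} E.~Abi Jaber and O.~El Euch, \emph{Markovian structure of the Volterra Heston model}, Statistics and Probability Letters, 149 (2019), pp.~63--72.

\bibitem{ALP} E.~Abi Jaber, M.~Larsson and S.~Pulido, \emph{Affine Volterra processes}, Annals of Applied Probability, 29 (2019), pp.~3155--3200.

\bibitem{AT} R.~J.~Adler and J.~E.~Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AGM} E.~Al\`os, D.~Garc\'ia-Lorite and A.~Muguruza, \emph{On smile properties of volatility derivatives: understanding the VIX skew}, SIAM Journal on Financial Mathematics, 13 (2022), pp.~32--69.

\bibitem{ALV} E.~Al\`os, J.~A.~Le\'on and J.~Vives, \emph{On the short-time behavior of the implied volatility for jump-diffusion models with stochastic volatility}, Finance and Stochastics, 11 (2007), pp.~571--589.

\bibitem{BFG} C.~Bayer, P.~K.~Friz and J.~Gatheral, \emph{Pricing under rough volatility}, Quantitative Finance, 16 (2016), pp.~887--904.

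\bibitem{BG} L.~Bergomi and J.~Guyon, \emph{Stochastic volatility's orderly smiles}, Risk, May 2012.

\bibitem{Bogachev} V.~I.~Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BJ} A.~Bourdon and T.~Jeannin, \emph{Moments in rough Bergomi and boundary attainment in rough Heston}, arXiv:2606.07482, 2026.

\bibitem{CJ} P.~Carr and R.~Jarrow, \emph{The stop-loss start-gain paradox and option valuation: a new decomposition into intrinsic and time value}, Review of Financial Studies, 3 (1990), pp.~469--492.

\bibitem{CL} P.~Carr and R.~Lee, \emph{Put-call symmetry: extensions and applications}, Mathematical Finance, 19 (2009), pp.~523--560.

\bibitem{Ehrhard} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Mathematica Scandinavica, 53 (1983), pp.~281--301.

\bibitem{ER} O.~El Euch and M.~Rosenbaum, \emph{The characteristic function of rough Heston models}, Mathematical Finance, 29 (2019), pp.~3--38.

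\bibitem{FGS} M.~Forde, S.~Gerhold and B.~Smith, \emph{Small-time, large-time, and $H\to0$ asymptotics for the rough Heston model}, Mathematical Finance, 31 (2021), pp.~203--241.

\bibitem{FJ} M.~Forde and A.~Jacquier, \emph{The large-maturity smile for the Heston model}, Finance and Stochastics, 15 (2011), pp.~755--780.

\bibitem{FZ} M.~Forde and H.~Zhang, \emph{Asymptotics for rough stochastic volatility models}, SIAM Journal on Financial Mathematics, 8 (2017), pp.~114--145.

\bibitem{FGP} P.~K.~Friz, P.~Gassiat and P.~Pigato, \emph{Precise asymptotics: robust stochastic volatility models}, Annals of Applied Probability, 31 (2021), pp.~896--940.

\bibitem{Fukasawa} M.~Fukasawa, \emph{Short-time at-the-money skew and rough fractional volatility}, Quantitative Finance, 17 (2017), pp.~189--198.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

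\bibitem{GT} A.~Gulisashvili and P.~Tankov, \emph{Implied volatility of basket options at extreme strikes}, in Large Deviations and Asymptotic Methods in Finance, Springer, 2015; arXiv:1406.0394.

\bibitem{GPZ} D.~Guo, D.~Pirjol and L.~Zhu, \emph{VIX options in Bergomi models}, arXiv:2606.02336, 2026.

\bibitem{Hobson} D.~Hobson, \emph{Comparison results for stochastic volatility models via coupling}, Finance and Stochastics, 14 (2010), pp.~129--152.

\bibitem{JOPZ} A.~Jacquier, M.~Oumgari, D.~Pirjol and L.~Zhu, \emph{Large deviations for integrated exponentials of Gaussian Volterra processes - application to variance options}, arXiv:2611.34567, 2026.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, second edition, Springer, 2002.

\bibitem{KN} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific Journal of Mathematics, 13 (1963), pp.~1251--1279.

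\bibitem{KL} J.~Kuelbs and W.~V.~Li, \emph{Some shift inequalities for Gaussian measures}, in High Dimensional Probability, Birkh\"auser, 1998, pp.~233--243.

\bibitem{LMS} C.~Lacombe, A.~Muguruza and H.~Stone, \emph{Asymptotics for volatility derivatives in multi-factor rough volatility models}, Mathematics and Financial Economics, 15 (2021), pp.~545--577.

\bibitem{Lee} R.~Lee, \emph{The moment formula for implied volatility at extreme strikes}, Mathematical Finance, 14 (2004), pp.~469--480.

\bibitem{Luchko} Y.~Luchko, \emph{Maximum principle for the generalized time-fractional diffusion equation}, Journal of Mathematical Analysis and Applications, 351 (2009), pp.~218--223.

\bibitem{PV} G.~Paouris and P.~Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Annals of Probability, 46 (2018), pp.~1441--1454.

\bibitem{PZ} D.~Pirjol and L.~Zhu, \emph{Short maturity Asian options in local volatility models}, SIAM Journal on Financial Mathematics, 7 (2016), pp.~947--992.

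\bibitem{RT} E.~Renault and N.~Touzi, \emph{Option hedging and implied volatilities in a stochastic volatility model}, Mathematical Finance, 6 (1996), pp.~279--302.

\bibitem{Tehranchi} M.~Tehranchi, \emph{Symmetric martingales and symmetric smiles}, Stochastic Processes and their Applications, 119 (2009), pp.~3785--3797.

\end{thebibliography}

\end{document}
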